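\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Time Domain Design of a Josephson Parametric Amplifier Beyond Linearized Input--Output Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Josephson Parametric Amplifiers (JPAs) form the first gain stage in the readout of superconducting qubits. They are designed either with linearized input--output theory or with classical circuit simulators, and the two methods have been reported to be interchangeable. However, both omit the effect of the amplified vacuum noise on the gain. We compute the gain of the current-pumped Kerr JPA without linearization. With $N_c$ the photon number at the onset of bifurcation, we show that the classical degenerate gain $G$ is asymptotically correct when $G\ll N_c$, and that this condition cannot be relaxed. The largest degenerate gain of a lossless JPA, over all pump frequencies and all subcritical pump powers, is asymptotic to $24[\Gamma(3/4)/\Gamma(1/4)]^2N_c\approx2.74N_c$. We then give a first-order circuit with one noise source and prove that it reproduces the quantum gain spectrum with a relative root-mean-square error of order $G^{-1/4}$. This holds up to and including the critical point, where the usual methods diverge.
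\end{abstract}

\section{Introduction}

The gain of a JPA is usually obtained by linearizing the quantum Langevin equation around the pump \cite{YurkeBuks,Eichler}. Classical simulators give access to the same linearized quantities, by harmonic balance \cite{Peng} or in the time domain. K\"u\c{c}\"uky{\i}lmaz, \"Unl\"u and Bozbey \cite{Source} compared time domain simulations with the linearized theory and concluded from the numerical agreement that either may be used. Several works go beyond this description. The higher classical nonlinearities are treated in \cite{Kochetov}. Pump depletion by vacuum noise is estimated in \cite{Eichler}, and treated in mean field for three-wave mixing in \cite{Roy}. Boutin \emph{et al.} \cite{Boutin} solve the master equation numerically and find that the neglected terms limit the gain. A similar quantum cutoff occurs in the van der Pol oscillator \cite{Dutta}.

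Two ideas from the theory of driven oscillators are our starting point. The first is the exact steady state of Drummond and Walls \cite{DW}. Its purification \cite{Stannigel,Roberts} defines a one-dimensional potential, which was recently conjectured to control switching in the bistable regime \cite{Noachtar}. The second is the reduction of the motion near a bifurcation to one slow noisy variable. It is due to Dykman and Krivoglaz \cite{DK} and was extended to the quantum oscillator by formal adiabatic elimination \cite{Dykman}. That picture suggests the scaling found below, but it gives no error bound for the gain.

In this work, we connect the two ideas and obtain three results which, to our knowledge, are new. The first is the range in which the classical and quantum gains agree, Eqs.~\eqref{agree} and \eqref{cross}. The second is the maximum gain with its sharp constant, Eq.~\eqref{ceiling}. The third is an error bound, Eq.~\eqref{spectrum}, for a circuit model that remains valid where linearization fails. All results are analytical.

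\section{JPA Design Based on Nonlinear Input--Output Theory}
\label{IOT}

We use the same quantum Langevin equation as \cite{Source},
\begin{equation}
\begin{split}
\dot A={}&-i\tilde\omega_0A-iKA^\dagger AA-\gamma A\\
&+\sqrt{2\gamma_1}\,a_{\rm in}+\sqrt{2\gamma_2}\,b_{\rm in},
\end{split}
\label{qle}
\end{equation}
with $a_{\rm out}=a_{\rm in}-\sqrt{2\gamma_1}A$. Here $K<0$ is the Kerr constant, $\gamma=\gamma_1+\gamma_2$ is the half linewidth, and we write $\eta=\gamma_1/\gamma$. The inputs carry vacuum noise, and $a_{\rm in}$ also carries the pump $p_{\rm in}e^{-i\omega_pt}$ and a weak signal. We measure time in units of $1/\gamma$ and define
\begin{equation}
\begin{gathered}
\eps=\frac{|K|}{2\gamma},\qquad d=\frac{\tilde\omega_0-K/2-\omega_p}{\gamma},\\
p=F^2=\frac{2\gamma_1|K|p_{\rm in}^2}{\gamma^3},\qquad
\alpha=\sqrt{2\eps}\,Ae^{i\omega_pt}.
\end{gathered}
\end{equation}
Then $[\alpha,\alpha^\dagger]=2\eps$. After averaging over the noise, an observable $B$ evolves as $e^{t\cH}B$, where
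\begin{equation}
\begin{gathered}
\cH B=i[H,B]+\frac1\eps\Big(\alpha^\dagger B\alpha-\tfrac12\{\alpha^\dagger\alpha,B\}\Big),\\
2\eps H=(d-\eps)\alpha^\dagger\alpha-\tfrac12\alpha^{\dagger2}\alpha^2+iF(\alpha^\dagger-\alpha).
\end{gathered}
\label{gen}
\end{equation}
To first order in a signal $c_{\rm in}$, the mean output at detuning $\omega$ from the pump is $\cG(\omega)c_{\rm in}(\omega)+\cM(\omega)c_{\rm in}^*(-\omega)$. The signal and image gains are $G_s=|\cG|^2$ and $G_i=|\cM|^2$. Only the signal is taken to be small, and the fluctuations are kept to all orders.

We first recall the classical solution. A noiseless circuit with a high quality factor obeys the envelope equation $\dot\alpha=F-D(|\alpha|^2)\alpha$. We use the notation
\begin{equation}
\begin{aligned}
D(u)&=1+i(d-u), & P(u)&=u|D(u)|^2,\\
\beta(u)&=F/D(u), & S(u)&=1-2\eta/D(u).
\end{aligned}
\end{equation}
Thus $P(u)$ is the pump power that sustains the normalized photon number $u$, and $S(u)$ is the reflection coefficient of the pump. The shift $K/2$ in $d$ only relabels the pump frequency. The operating point solves $P(u_0)=p$. A degenerate signal ($\omega=0$) is a change of the complex pump amplitude, so differentiating the reflected wave gives
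\begin{equation}
\cM_{\rm cl}=\frac{pS'(u_0)}{P'(u_0)},\qquad \cG_{\rm cl}=S(u_0)+\cM_{\rm cl}.
\label{classical}
\end{equation}
These are also the values given by linearized input--output theory. The gain $G_{\rm cl}=|\cM_{\rm cl}|^2$ diverges at the critical point
\begin{equation}
d_c=\sqrt3,\qquad u_c=\frac2{\sqrt3},\qquad p_c=\frac8{3\sqrt3},
\end{equation}
where the photon number is
\begin{equation}
N_c=\frac{2\gamma}{\sqrt3|K|}=\frac1{\sqrt3\,\eps}.
\end{equation}
As in \cite{Source}, the amplifier is operated below the critical power. We allow $0<p\le p_c$ and any real $d$, and exclude the critical point only when \eqref{classical} is used. In all estimates $\eta>0$ is fixed, $\eps$ is small, and the constants implied by $O(\cdot)$ and $\lesssim$ do not depend on $\eps$, $p$ or $d$.

To write the quantum steady state, let $U$ be a random variable on $\{0,\eps,2\eps,\dots\}$ with
\begin{equation}
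\Pr(U=k\eps)\propto\prod_{j=1}^k\frac{p}{P(j\eps)}.
\label{weights}
\end{equation}
Since $P(0)=0$, a shift of the summation index gives
\begin{equation}
\E[(P(U)-p)g(U)]=p\,\E[g(U+\eps)-g(U)]
\label{shift}
\end{equation}
for every $g$ of polynomial growth. In this notation, the steady-state moments of Drummond and Walls \cite{DW} are
\begin{equation}
\langle\alpha^{\dagger m}\alpha^n\rangle=\E[\Pi_m^*\Pi_n],\qquad
\Pi_n=\prod_{j=1}^n\beta(U+j\eps).
\label{moments}
\end{equation}
This form can be checked directly. By \eqref{gen}, the moments $M_{mn}$ satisfy
\begin{equation*}
\begin{split}
\dot M_{mn}={}&nFM_{m,n-1}+mFM_{m-1,n}\\
&-[nD(n\eps)+mD^*(m\eps)]M_{mn}\\
&+i(n-m)M_{m+1,n+1}.
\end{split}
\end{equation*}
The right side vanishes because $F\Pi_{n-1}=[D(n\eps)-iU]\Pi_n$ and, by \eqref{shift}, $\E[U\Pi_m^*\Pi_n]=\E[\Pi_{m+1}^*\Pi_{n+1}]$.

The reflected pump is therefore $F\,\E S(U+\eps)$. From \eqref{weights}, $p\,\partial_p\E g(U)=\Cov(U,g(U))/\eps$, and we obtain
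\begin{equation}
\begin{aligned}
\cM(0)&=\eps^{-1}\Cov\big(U,S(U+\eps)\big),\\
\cG(0)&=\E S(U+\eps)+\cM(0).
\end{aligned}
\label{exact}
\end{equation}
Equation \eqref{exact} is exact for every $K$ and every pump. It contains only $\eps$ and the curves $P$ and $S$ of a classical pump sweep. We now evaluate it, first away from the critical point and then near it.

Write $P(u)-p=(u-u_0)Q(u)$, where
\begin{equation}
Q(u)=\big(u-d+\tfrac12u_0\big)^2+1-du_0+\tfrac34u_0^2 .
\end{equation}
At a stationary point $u>0$ of $P$, with $s=d-u$, we have $P=(1+s^2)^2/2s\ge p_c$, and equality holds only at the critical point. Hence $Q$ has no real zero at any other operating point. Also $\min Q\to1$ as $|d|\to\infty$, because $u_0=O(d^{-2})$. So $\min Q$ is bounded below outside any fixed neighborhood of $(p_c,d_c)$.

Outside that neighborhood, \eqref{shift} with $g=u-u_0$ gives $\E(U-u_0)^2=O(\eps)$. The function
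\begin{equation*}
\varphi(u)=\frac{S(u)-S(u_0)}{P(u)-p}=\frac{-2i\eta}{D(u)D(u_0)Q(u)}
\end{equation*}
and its derivative are bounded. Taking $g=(u-\E U)\varphi(u)$ in \eqref{shift} gives $\Cov(U,S(U))=p\eps[\varphi(u_0)+O(\sqrt\eps)]$. The shift by $\eps$ in \eqref{exact} changes $\cM(0)$ by $O(\Var U)$. Thus the gain is bounded there, and
\begin{equation}
\cM(0)=\cM_{\rm cl}+O(\sqrt\eps),\quad \cG(0)=\cG_{\rm cl}+O(\sqrt\eps).
\label{far}
\end{equation}

Inside the neighborhood, we define the fluctuation scale $\sigma>0$ by
\begin{equation}
\sigma^2P'(u_0)+\sigma^4=p\eps ,
\label{sigma}
\end{equation}
so that $\sigma=O(\eps^{1/4})$. We also define a potential $V$ by
\begin{equation}
V'(\xi)=\frac{\sigma}{p\eps}[P(u_0+\sigma\xi)-p]=c_1\xi+c_2\xi^2+c_3\xi^3 .
\label{V}
\end{equation}
Put $y=u_0-2d/3$ and $\rho=1-d^2/3$. Then $P'(u_0)=3y^2+\rho$, and
\begin{equation*}
c_1=\frac{\sigma^2P'(u_0)}{p\eps},\qquad c_2=\frac{3y\sigma^3}{p\eps},\qquad c_3=\frac{\sigma^4}{p\eps}.
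\end{equation*}
For $d\ge\sqrt3$ we have $P(2d/3)-p_c\ge|\rho|$, since both sides vanish at $\sqrt3$ and their difference has the derivative $\frac29(d^2-3d+3)>0$. Hence $y^3+\rho y=p-P(2d/3)\le-|\rho|$. For $|y|\le1/2$ this gives
\begin{equation}
\rho\ge-2|y|^3,
\label{rho}
\end{equation}
which is trivial when $\rho\ge0$. Since $y\to0$ at the critical point, we can fix the neighborhood so that
\begin{equation}
c_1,c_3\ge0,\quad c_1+c_3=1,\quad c_2^2\le(3+\delta_0)c_1c_3,
\label{family}
\end{equation}
where $\delta_0\le1/2$ is the absolute constant chosen in Appendix~\ref{appA}. These conditions imply
\begin{equation}
\xi V'\ge\frac{c_1\xi^2+c_3\xi^4}{16}\ge\frac{\xi^2-1}{16},\qquad V''\ge-\delta_0 .
\label{confine}
\end{equation}
Let $\nu(\cdot)$ denote the average with weight $e^{-V}$, and let $v$ be the variance of this distribution. The family \eqref{family} is compact, so each moment of $\nu$, and also $1/v$, is bounded.

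Let $\Xi=(U-u_0)/\sigma$. Equation \eqref{shift} becomes
\begin{equation}
\E[V'(\Xi)f'(\Xi)]=\frac\sigma\eps\,\E\big[f'(\Xi+\eps/\sigma)-f'(\Xi)\big],
\label{shift2}
\end{equation}
and $\eps/\sigma=O(\sigma)$ by \eqref{sigma}. With $f'=\xi^{2n+1}$, \eqref{confine} gives $\E\Xi^{2n+2}\lesssim1+\E\Xi^{2n}$, so every moment of $\Xi$ is bounded. Taylor's formula in \eqref{shift2} now gives $\E\,\cL f(\Xi)=O(\sigma)$, where
\begin{equation}
\cL f=f''-V'f' .
\end{equation}
By the comparison principle \eqref{stein} of Appendix~\ref{appA}, $\Var\Xi=v+O(\sigma)$. Expanding $S$ in \eqref{exact}, we find
\begin{equation}
\cM(0)=\frac{S'(u_0)\sigma^2v}{\eps}\,[1+O(\sigma)] .
\label{near}
\end{equation}
Equivalently, $\cM(0)/\cM_{\rm cl}=c_1v\,[1+O(\sigma)]$. We also have $\E S(U+\eps)=S(u_0)+O(\sigma)$.

We can now compare the two gains. Integration by parts gives $\Cov_\nu(\xi,V')=1$, that is,
\begin{equation*}
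c_1v+c_2\Cov_\nu(\xi,\xi^2)+c_3\Cov_\nu(\xi,\xi^3)=1 .
\end{equation*}
The first covariance vanishes at $c_2=0$ and has a bounded derivative in $c_2$. Since $c_2^2\le4c_3$, it follows that $c_1v=1+O(c_3)$. Moreover,
\begin{equation}
c_3\le\frac{c_3}{c_1^2}=\frac{\eps\,G_{\rm cl}}{p|S'(u_0)|^2},
\label{gpar}
\end{equation}
and $p|S'|^2/\eps=6\eta^2N_c$ at the critical point. Together with \eqref{far}, this proves that at every operating point
\begin{equation}
\boxed{\frac{|\cG(0)-\cG_{\rm cl}|}{1+\sqrt{G_{\rm cl}}}=O\Big(\frac{G_{\rm cl}}{N_c}+N_c^{-1/4}\Big).}
\label{agree}
\end{equation}
The same bound holds for $\cM(0)-\cM_{\rm cl}$. The classical and quantum descriptions are thus interchangeable when $G_{\rm cl}\ll N_c$.

This condition cannot be relaxed. Place the pump at the inflection point $u_0=2d/3$, so that $c_2=0$, and let $N_c\to\infty$ with $G_{\rm cl}/(6\eta^2N_c)\to g>0$. Rescaling $\xi$ by $\sqrt{c_1}$ in \eqref{near} and using \eqref{gpar}, we get
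\begin{equation}
\frac{G_s(0)}{G_{\rm cl}}\to\Phi(g)^2,\quad
\Phi(g)=\frac{\int x^2e^{-x^2/2-gx^4/4}dx}{\int e^{-x^2/2-gx^4/4}dx}.
\label{cross}
\end{equation}
Here $\Phi(g)<1$, because $x^2+gx^4$ has mean one under this weight. For small $g$, $\Phi^2=1-6g+O(g^2)$. To first order, a noiseless simulation therefore overestimates the gain by the fraction $G_{\rm cl}/(\eta^2N_c)$.

Finally, we maximize the gain over the pump. In the variable $x=(u-2d/3)/(p\eps)^{1/4}$, the potential is $x^4/4+rx^2/2-hx$ up to a constant, with
\begin{equation*}
r=\rho\,(p\eps)^{-1/2},\qquad h=(y^3+\rho y)(p\eps)^{-3/4}.
\end{equation*}
If $\Sigma(r,h)$ is the variance of $x$ in this potential, \eqref{near} reads
\begin{equation}
G_i(0)=\frac{p|S'(u_0)|^2}{\eps}\,\Sigma(r,h)^2\,[1+O(\eps^{1/4})].
\label{scaling}
\end{equation}
At the critical point $r=h=0$, and the gain is of order $1/\eps$. Elsewhere $|\cM(0)|\lesssim\sigma^2/\eps\le p/P'(u_0)$, so only points with $P'(u_0)=O(\sqrt\eps)$ can compete. By \eqref{rho}, these have $y=O(\eps^{1/4})$ and $\rho=O(\sqrt\eps)$. They lie within $O(\eps^{1/4})$ of the critical point, $r$ and $h$ are bounded, and $r\ge-O(\eps^{1/4})$.

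To bound $\Sigma$ we use the duplicate-variable argument for correlation inequalities \cite{EMN}. Write two independent copies of $x$ as $s\pm\ell$, so that $\Sigma=2\E\ell^2$. Their joint weight is
\begin{equation*}
\exp\big[-\tfrac12(s^4+6s^2\ell^2+\ell^4)-r(s^2+\ell^2)+2hs\big].
\end{equation*}
The conditional mean of $\ell^2$ decreases with $|s|$, while $h$ reweights $|s|$ by the increasing factor $\cosh 2hs$. Hence $\Sigma(r,h)\le\Sigma(r,0)$. In addition, $\partial_r\Sigma(r,0)=-\frac12\Var(x^2)<0$. All competing points thus have $\Sigma\le\Sigma(0,0)+O(\eps^{1/4})$, where $\Sigma(0,0)=2\Gamma(3/4)/\Gamma(1/4)$.

The value at the critical point is approached from $p<p_c$, because \eqref{exact} is continuous. Also $|\cG(0)-\cM(0)|\le1$. The supremum of $G_s(0)$ over all pump frequencies and all $p<p_c$ is therefore
\begin{equation}
\boxed{G_{\max}=24\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\,\eta^2N_c\,\big[1+O(N_c^{-1/4})\big].}
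\label{ceiling}
\end{equation}
The leading term is $2.74\,\eta^2N_c$, or $3.17\,\eta^2\gamma/|K|$.

\section{JPA Design Based on a Noisy Circuit Model}
\label{circuit}

The steady state determines the gain only at $\omega=0$. To obtain the whole spectrum, we introduce the circuit equation
\begin{equation}
2\dot z+P(z)=p+j(t)+2\sqrt{p\eps}\,\zeta(t),
\label{rc}
\end{equation}
where $\zeta$ is Gaussian white noise of unit strength. This is Kirchhoff's current law for one node of voltage $z$, with a capacitor, a nonlinear resistor of characteristic $P$, a bias $p$, a probe $j$ and a noise source. Let $\chi(\omega)$ be the small-signal response of the mean of $z$ to $j$. Without noise, $\chi=1/[P'(u_0)-2i\omega]$, which gives the familiar Lorentzian gain. We show that with the noise, $pS'(u_0)\chi(\omega)$ gives the quantum gain.

We work in the neighborhood fixed in Section~\ref{IOT}, which contains all operating points of high gain. Define
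\begin{equation}
\theta=\sqrt\eps/\sigma,\qquad \lambda=p\theta^2/2 .
\end{equation}
By \eqref{sigma} and \eqref{near}, $\sigma\lesssim\theta\lesssim1$, and $\theta$ is of order $G_i(0)^{-1/4}$. For $j=0$, the variable $(z-u_0)/\sigma$ is a diffusion with generator $\lambda\cL$. Let $f_t=e^{\lambda t\cL}\xi$ be its mean at time $t$, as a function of its initial value. A probe impulse displaces $z$ by half its area, so
\begin{equation}
\chi(\omega)=\frac12\int_0^\infty e^{i\omega t}\,\nu(f_t')\,dt .
\label{chi}
\end{equation}
Integration by parts gives $\nu(f_t')=\nu(f_tV')=-\lambda^{-1}\partial_t\nu(\xi f_t)$. Hence
\begin{equation}
\chi(\omega)=-\frac1{p\eps}\int_0^\infty e^{i\omega t}\,\partial_t\Cov\big(z(t),z(0)\big)\,dt .
\label{fdt}
\end{equation}
A single stationary record of $z$, with no probe, thus determines $\chi$ at all frequencies. In particular, $\chi(0)=\sigma^2v/(p\eps)$, in agreement with \eqref{near}.

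On the quantum side, a signal $\delta F(t)$ adds $(\delta F[B,\alpha^\dagger]+\delta F^*[\alpha,B])/2\eps$ to $\cH B$. With $B_t=e^{t\cH}B$, the impulse responses of $B$ are
\begin{equation}
k_B^+(t)=\frac{\langle[B_t,\alpha^\dagger]\rangle}{2\eps},\qquad
k_B^-(t)=\frac{\langle[\alpha,B_t]\rangle}{2\eps}.
\end{equation}
The functions $\cG-1$ and $\cM$ are the one-sided Fourier transforms of $-2\eta k_\alpha^+$ and $-2\eta k_\alpha^-$.

The fluctuations of an observable limit its response. From \eqref{gen},
\begin{equation*}
\cH(B^\dagger B)-(\cH B^\dagger)B-B^\dagger\cH B=\eps^{-1}[B,\alpha]^\dagger[B,\alpha].
\end{equation*}
In the steady state, the Cauchy--Schwarz inequality then gives $-\partial_t\langle B_t^\dagger B_t\rangle\ge\eps^{-1}|\langle[B_t,\alpha]\rangle|^2$. We integrate over time and repeat the argument for $B^\dagger$ to obtain
\begin{equation}
\|k_B^-\|^2\le\frac{\langle B^\dagger B\rangle}{4\eps},\qquad
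\|k_B^+\|^2\le\frac{\langle BB^\dagger\rangle}{4\eps},
\label{bessel}
\end{equation}
where $\|k\|^2=\int_0^\infty|k|^2dt$. This bound controls the response at all times without any estimate of the quantum relaxation rate.

The operator that corresponds to $z$ is the quadrature in phase with the pump,
\begin{equation}
Z=\tfrac12F(\alpha+\alpha^\dagger),\qquad X=(Z-u_0)/\sigma .
\end{equation}
Appendix~\ref{appB} derives the operator identities
\begin{align}
\alpha&=\beta(u_0)+\sigma\beta'(u_0)X+\sqrt\eps\,R_0,\label{op1}\\
\cH f(X)&=\lambda(\cL f)(X)+\lambda\theta\sum_{n=1}^4f^{(n)}(X)R_n .\label{op2}
\end{align}
Here the $R_n$ are polynomials in $\alpha$ and $\alpha^\dagger$ that do not depend on $f$. Every fixed product of the operators $X$, $R_n$ and $R_n^\dagger$ has a steady-state mean $O(1)$.

Set $E_s=\cH f_s(X)-\partial_sf_s(X)$, which is Hermitian and equals the last term of \eqref{op2} for $f=f_s$. By \eqref{decay} in Appendix~\ref{appA}, the first five derivatives of $f_s$ are bounded by $e^{-\kappa\lambda s}$ times a fixed polynomial, with $\kappa>0$ an absolute constant. Hence $\langle E_s^2\rangle^{1/2}\lesssim\lambda\theta e^{-\kappa\lambda s}$. Duhamel's formula reads
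\begin{equation*}
e^{t\cH}X=f_t(X)+\int_0^te^{(t-s)\cH}E_s\,ds .
\end{equation*}
Since $[X,\alpha^\dagger]=[\alpha,X]=F\eps/\sigma$, it gives
\begin{equation}
\sigma k_X^\pm(t)=\frac F2\langle f_t'(X)\rangle+\sigma\int_0^tk^\pm_{E_s}(t-s)\,ds .
\label{duhamel}
\end{equation}

Three errors separate $k^\pm_\alpha$ from the circuit response. First, by \eqref{bessel} and Minkowski's inequality, the norm of the last term of \eqref{duhamel} is
\begin{equation*}
\lesssim\frac{\sigma}{\sqrt\eps}\int_0^\infty\lambda\theta e^{-\kappa\lambda s}ds=O(1).
\end{equation*}
Second, $\langle\cH f(X)\rangle=0$ and \eqref{op2} give $\langle\cL f(X)\rangle=O(\theta)$. The comparison principle \eqref{stein}, applied to the distribution of $X$, yields $|\langle f_t'(X)\rangle-\nu(f_t')|\lesssim\theta e^{-\kappa\lambda t}$. The norm of this difference is $O(\theta/\sqrt\lambda)=O(1)$. Third, the response of the term $\sqrt\eps R_0$ in \eqref{op1} has norm $O(1)$ by \eqref{bessel}. Altogether,
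\begin{equation*}
\big\|k_\alpha^\pm-\tfrac12F\beta'(u_0)\,\nu(f_t')\big\|=O(1).
\end{equation*}
Since $-2\eta F\beta'=pS'$, Parseval's theorem and \eqref{chi} give
\begin{equation}
\boxed{\int_{-\infty}^\infty\big|\cG(\omega)-1-pS'(u_0)\chi(\omega)\big|^2d\omega=O(1).}
\label{spectrum}
\end{equation}
The same bound holds with $\cM$ in place of $\cG-1$.

The kernel $\nu(f_t')$ has the integral $v/\lambda$ and is $O(e^{-\kappa\lambda t})$. Therefore $\int|\chi|^2d\omega$ is of order $1/\lambda$, that is, of order $G_i(0)^{1/2}$. The relative root-mean-square error of the circuit model is thus $O(G_i(0)^{-1/4})$. This holds whatever the ratio of the gain to $N_c$, and it includes the critical point.

Equation \eqref{spectrum} also extends the gain limit to detuned signals. Appendix~\ref{appA} shows that $f_t'>0$, so $|\chi(\omega)|\le\chi(0)$. Fix $\delta>0$. By \eqref{near} and Chebyshev's inequality, for large $N_c$ the signal frequencies with $G_s(\omega)>(1+\delta)G_{\max}$ have a total width $O(1/N_c)$. The same holds outside the neighborhood. There, \eqref{moments} gives $\langle\alpha^\dagger\alpha\rangle-|\langle\alpha\rangle|^2=O(\eps)$, so $\|k_\alpha^\pm\|=O(1)$ by \eqref{bessel}. In physical units this width is $O(|K|)$, a vanishing fraction of the bandwidth scale $\sqrt{\gamma|K|}$ at maximum gain.

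\section{Summary and Discussion}

We computed the small-signal gain of a JPA without linearizing its quantum fluctuations. Noiseless circuit analysis gives the correct degenerate gain when $G_{\rm cl}\ll N_c$, and it can be wrong by a finite factor once $G_{\rm cl}$ is comparable to $N_c$. In that regime the design can still be done classically. A pump sweep gives $P$ and $S$, Eq.~\eqref{exact} gives the exact degenerate gain, and the circuit \eqref{rc} gives the spectrum.

The limit \eqref{ceiling} applies even with perfect biasing. At leading order, a lossless device needs $N_c\approx2300$ to reach the 38\,dB quoted in \cite{Source}. For a single junction shunted by a capacitance $C$ and connected directly to a line of impedance $Z_c$, we have $|K|=e^2/2\hbar C$ and $\gamma=1/2Z_cC$. The leading term of \eqref{ceiling} is then $3.17\,\hbar/(e^2Z_c)$, which depends on neither $C$ nor the critical current. It is about 24\,dB for a $50\,\Omega$ line.

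The results concern the Kerr model \eqref{qle} with vacuum inputs, and the estimates assume $p\le p_c$. They do not bound the corrections due to a finite quality factor or to the full Josephson potential \cite{Kochetov}. The bound \eqref{spectrum} holds in mean square over frequency, not pointwise. We have not evaluated the constants in the error terms, so for moderate $N_c$ the degenerate gain should be taken from \eqref{exact}.

\appendices

\section{Relaxation of the Circuit Model}
\label{appA}

Let $[f]_{n,m}$ be the supremum of $|f^{(l)}(\xi)|/(1+|\xi|)^m$ over all $\xi$ and $1\le l\le n$. We show that there are absolute constants $\delta_0,\kappa>0$ with the following property. For $n\le5$ and every $m$ there is an $m'$ such that, uniformly over the family \eqref{family},
\begin{equation}
[e^{\tau\cL}f]_{n,m'}\lesssim e^{-\kappa\tau}[f]_{n,m}.
\label{decay}
\end{equation}

Let $\xi_\tau$ solve $\dot\xi=-V'(\xi)+\sqrt2\,\zeta$ with $\xi_0=x$, so that $e^{\tau\cL}f(x)=\E f(\xi_\tau)$. By \eqref{confine} and It\^o's formula, $\E\xi_\tau^{2l}\lesssim1+x^{2l}$ for every $l$, uniformly in $\tau$. The derivative of the flow is
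\begin{equation*}
J_\tau=\partial_x\xi_\tau=\exp\Big(-\int_0^\tau V''(\xi_s)\,ds\Big),
\end{equation*}
and $0<J_\tau\le e^{\delta_0\tau}$. In particular, $f_t'=\E J_{\lambda t}>0$.

With $\bar\xi=\nu(\xi)$, define
\begin{equation*}
\begin{split}
W(x)&=e^{V(x)}\int_x^\infty(s-\bar\xi)e^{-V(s)}ds\\
&=e^{V(x)}\int_{-\infty}^x(\bar\xi-s)e^{-V(s)}ds .
\end{split}
\end{equation*}
For $s\ge1$, \eqref{confine} gives $|s-\bar\xi|\lesssim V'(s)$, so $W\lesssim1$ for $x\ge1$. The second form gives the same for $x\le-1$, and compactness covers $|x|\le1$. Thus $W\le W_0$, with one constant $W_0$ for all $\delta_0\le1/2$. For a lower bound, use the form with a positive integrand and keep the unit interval next to $x$. Since $|V'|\lesssim(1+|x|)^3$ there, $W\gtrsim(1+|x|)^{-6}$.

From $W'-V'W=\bar\xi-x$ we get $\cL W-V''W=-1\le-W/W_0$. It\^o's formula then gives
\begin{equation}
\E[J_\tau W(\xi_\tau)]\le W_0e^{-\tau/W_0}.
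\label{lyap}
\end{equation}
We now differentiate $f(\xi_\tau)$ up to five times in $x$, using
\begin{equation*}
\partial_xJ_\tau=-J_\tau\int_0^\tau V'''(\xi_s)J_s\,ds .
\end{equation*}
Each term contains $J_\tau$ and at most four further factors $J_s$ with $s\le\tau$. It is therefore bounded by $[f]_{n,m}J_\tau^{1/2}e^{5\delta_0\tau}Y$, where $Y$ is a fixed polynomial in $\tau$, $|\xi_\tau|$ and $\int_0^\tau|\xi_s|ds$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\big(\E[J_\tau^{1/2}Y]\big)^2\le\E[J_\tau W(\xi_\tau)]\;\E[Y^2/W(\xi_\tau)].
\end{equation*}
The last factor grows polynomially in $\tau$ and $x$. With \eqref{lyap}, this proves \eqref{decay} for $\delta_0=\min\{1/2,1/(20W_0)\}$ and $\kappa=1/(8W_0)$.

The comparison principle is the generator form of Stein's method \cite{Barbour}. Let $\Xi$ be a random variable with bounded moments of every order. Suppose that $|\E\,\cL f(\Xi)|\lesssim\Delta\,[f]_{4,m}$ for all $f$ and each $m$. Since $g-\nu(g)=-\int_0^\infty\cL e^{\tau\cL}g\,d\tau$, Eq.~\eqref{decay} gives
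\begin{equation}
|\E g(\Xi)-\nu(g)|\lesssim\Delta\,[g]_{4,m}.
\label{stein}
\end{equation}

\section{Derivation of the Operator Identities}
\label{appB}

We identify a polynomial $q(\alpha,\alpha^*)$ of bounded degree with its normally ordered operator, and write $\partial$, $\bar\partial$ for the derivatives in $\alpha$, $\alpha^*$. We call $q$ \emph{controlled} if, for all $m,n\ge0$, the random variable
\begin{equation*}
\eps^{(m+n)/2}\,\bar\partial^m\partial^nq\,\big|_{\alpha=\beta(U)}
\end{equation*}
has every moment $O(1)$. Sums, adjoints and pointwise products of controlled polynomials are controlled. So are operator products, because the product of $q_1$ and $q_2$ has the normally ordered form
\begin{equation}
\sum_l\frac{(2\eps)^l}{l!}\,\partial^lq_1\,\bar\partial^lq_2 .
\label{wick}
\end{equation}

A controlled polynomial has a steady-state mean $O(1)$. To see this, expand $q$ around $\beta=\beta(U)$ and use \eqref{moments}:
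\begin{equation*}
\begin{gathered}
\langle q\rangle=\E\sum_{m,n}\frac{\bar\partial^m\partial^nq(\beta)}{m!\,n!}\,\mu_m^*\mu_n,\\
\mu_n=\sum_{j=0}^n\binom nj(-\beta)^{n-j}\Pi_j .
\end{gathered}
\end{equation*}
We have $\Pi_j=\beta^j\prod_{l=1}^j(1-ls)^{-1}$, where $s=i\eps/D(U)$ and $|s|\le\eps$. Expanding the logarithm of this product shows that its coefficient of $s^k$ is a polynomial in $j$ of degree at most $2k$. The sum defining $\mu_n$ is an $n$th finite difference in $j$, so it removes all terms with $2k<n$. Since $|\beta|\le F$, we get $|\mu_n|\lesssim\eps^{n/2}$, which proves the claim.

Any polynomial $q$ with bounded coefficients is controlled. So is $q/\sqrt\eps$, provided that its value at $\beta(U)$ has bounded moments. Define
\begin{equation*}
w=Z-|\alpha|^2,\qquad \Lambda=F-D(|\alpha|^2)\alpha .
\end{equation*}
At $\alpha=\beta(U)$, we have $w=0$, $\Lambda=i(Z-U)\beta$, and
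\begin{equation}
Z-U=\frac{p-P(U)}{|D(U)|^2}=-\sqrt\eps\;\frac{p\theta V'(\Xi)}{|D(U)|^2}.
\label{ZU}
\end{equation}
The moments of $\Xi$ are bounded and $\theta\lesssim1$. Hence $X$, $w/\sqrt\eps$ and $\Lambda/\sqrt\eps$ are controlled. The polynomial $R_0$ defined by \eqref{op1} is also controlled, by \eqref{ZU}, Taylor's formula for $\beta$, and $\sigma^2\lesssim\sqrt\eps$.

By \eqref{gen}, the normally ordered form of $\cH\alpha$ is $\Lambda+i\eps\alpha$. The identity $P(|\alpha|^2)=|F-\Lambda|^2$ then shows that the form of $\cH Z$ is
\begin{equation*}
\tfrac12\big[p-P(Z-w)+|\Lambda|^2\big]-\eps F\operatorname{Im}\alpha .
\end{equation*}
We expand in $w$, use \eqref{V} and $P'(Z)=2\lambda V''(X)$, and divide by $\sigma$. The form of $\cH X$ becomes
\begin{equation*}
-\lambda V'(X)+\lambda\theta\,V''(X)\frac{w}{\sqrt\eps}+\frac\eps\sigma\,q ,
\end{equation*}
with $q$ controlled and $\eps/\sigma=\theta^2\sigma\lesssim\lambda\theta$. By \eqref{wick}, an operator power $X^n$ differs from the normally ordered power by $\theta^2$ times a controlled polynomial. As an operator identity, therefore,
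\begin{equation}
\cH X=\lambda\,[-V'(X)+\theta R],
\label{drift}
\end{equation}
with $R$ controlled.

Finally, write $\operatorname{ad}B=[B,X]$. Since $H$ has degree four,
\begin{equation*}
[H,f(X)]=\sum_{n=1}^4\frac{f^{(n)}(X)}{n!}\operatorname{ad}^nH .
\end{equation*}
The damping term of \eqref{gen} maps $f(X)$ to $-(Z/\sigma)f'(X)+\lambda f''(X)$, and $Z$ commutes with $X$. Adding the two parts gives
\begin{equation*}
\cH f(X)=\lambda f''(X)+\sum_{n=1}^4\frac{f^{(n)}(X)}{n!}\operatorname{ad}^{n-1}(\cH X).
\end{equation*}
We insert \eqref{drift} and note that $V'(X)$ commutes with $X$. This gives \eqref{op2} with $R_n=\operatorname{ad}^{n-1}R/n!$. These polynomials are controlled, so every fixed product of $X$, $R_n$ and $R_n^\dagger$ has mean $O(1)$, as used in Section~\ref{circuit}.

\end{document}
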